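\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{exm}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\title{Pfister forms of odd prime degree and the theorem of Hurwitz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in characteristic zero, the generic symbol of length $n$ in mod $p$ Milnor $K$-theory is split by a nondegenerate form of degree $p$ in $p^n$ variables only in the classical cases: $p=2$, or $n \le 2$, or $p=n=3$.
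We deduce that for $p$ odd and $n$ large, no norm variety of this symbol is birational to a hypersurface of degree $p$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Invitation: Pfister forms}
Fix a prime $p$ and a field $K$ of characteristic zero.
Put $k_n(K) = K_n^M(K)/p$ and consider a symbol $\alpha = \{a_1, \dots, a_n\} \in k_n(K)$.
One would like to describe, by explicit equations, the extensions of $K$ over which $\alpha$ vanishes.

For $p=2$ a single equation suffices.
The \emph{Pfister form} $\langle 1,-a_1\rangle \otimes \dots \otimes \langle 1,-a_n\rangle$, a quadratic form in $2^n$ variables, has a nontrivial zero over $E/K$ if and only if $\alpha_E = 0$ \cite{EL}.
These forms are the geometric input to Voevodsky's proof of the Milnor conjecture \cite{V-two}.
They are also the reason why a $C_r$ field has cohomological $2$-dimension at most $r$; Serre asked whether the same bound holds at odd primes \cite[II.4.5]{Serre}.

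For $p$ odd and $\mu_p \subset K$, forms of degree $p$ in $p^n$ variables with the same property are known in three cases (see e.g. \cite[\S1]{KrMa}):
\begin{itemize}
\item for $n=1$, the norm form of a Kummer extension;
\item for $n=2$, the reduced norm of a cyclic algebra;
\item for $p=n=3$, the norm of an Albert algebra.
\end{itemize}
For longer symbols, a doubling construction of Krashen and Matzri \cite{KrMa} yields forms in $2^{n-2}p^2$ variables ($27 \cdot 2^{n-3}$ if $p=3$), each nontrivial zero of which splits $\alpha$.
The proof of the Bloch--Kato conjecture \cite{V-odd} uses Rost's \emph{norm varieties} in place of Pfister quadrics.
The standard ones are built from iterated symmetric powers \cite{SJ}, and for $n \le 3$ they are birational to hypersurfaces of degree $p$ \cite{Nguyen}.

As far as we know, it has been an open question whether the above list can be continued.
We show that it cannot, even if one asks for much less.

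\begin{dfn} \label{def:split}
A form $f$ over $K$ \emph{splits} $\alpha$ if $f$ is squarefree, and $\alpha_E=0$ for every extension $E/K$ over which $f$ has a nonsingular zero.
It is \emph{nondegenerate} if it cannot be written in fewer variables after a linear change of coordinates.
\end{dfn}
For irreducible $f$, the first condition just says that $\alpha$ vanishes over the function field of the hypersurface $f=0$ (Lemma \ref{lem:generic-point}).

\begin{dfn}
The symbol $\{a_1, \dots, a_n\}$ is \emph{totally ramified} if there is a valuation $v: K^\times \to \RR$ of residue characteristic zero, with value group $vK$, such that $v(a_1), \dots, v(a_n)$ are linearly independent in $vK/p$.
\end{dfn}
The main example is the \emph{generic symbol} over a rational function field $\kappa(a_1, \dots, a_n)$: take a monomial valuation whose weights are linearly independent over $\QQ$.
Any construction that applies to all symbols must in particular apply to this one.

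\begin{thm}[see Theorems \ref{thm:full} and \ref{thm:density}] \label{thm:intro}
Let $p$ be odd and let $\alpha$ be a totally ramified symbol of length $n$.
Let $f$ be a nondegenerate form of degree $p$ in $N$ variables which splits $\alpha$.
\begin{enumerate}
\item We have $N \le p^n$. If $N=p^n$, then $n \le 2$ or $p=n=3$.
\item We have $N \le \epsilon_p(n)\,p^n$, where $\epsilon_p(n)$ depends only on $p$ and $n$ and tends to $0$ as $n \to \infty$.
For $p=3$ the convergence is exponentially fast.
\end{enumerate}
\end{thm}

A norm variety of $\alpha$ has dimension $p^{n-1}-1$.
Thus (2) has the following consequence.

\begin{cor}[see Corollary \ref{cor:norm-variety}]
Let $p$ be odd, $\mu_p \subset K$, and $n$ sufficiently large in terms of $p$.
Then no norm variety of a totally ramified symbol of length $n$ is stably birational to a hypersurface of degree $p$.
\end{cor}

\begin{rmk}
The cases of Serre's question treated in \cite{KrMa} are all obtained by attaching to each symbol of length $r+1$ a splitting form of degree $p$ in more than $p^r$ variables.
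By Theorem \ref{thm:intro}(2), this is impossible when $p$ is odd and $r$ is large.
We do not answer Serre's question itself.
Our results do not cover forms of higher degree, systems of forms, or symbols which are not totally ramified.
\end{rmk}

\begin{rmk}
Some assumption on the characteristic is needed.
In characteristic $p$, the diagonal form in $p^n$ variables with coefficients $a_1^{i_1} \cdots a_n^{i_n}$, $0 \le i_j < p$, plays the role of the Pfister form for every $n$ (see e.g. \cite{Scully}).
\end{rmk}

\subsection{Sketch proof of a special case} \label{subsec:sketch}
The first missing case for $p=3$ is a cubic form in $81$ variables which splits a symbol of length $4$.
Suppose that one exists.
Using the valuation, we degenerate it to a complex cubic $g$ on the regular representation $V$ of $\Gamma = \mu_3^4$.
This cubic is $\Gamma$-invariant, and its twist by any $\Gamma$-torsor splits the symbol of that torsor.

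Let $\Gamma' \subset \Gamma$ have index $3$ and write $V = V^{\Gamma'} \oplus W$, with summands of dimensions $3$ and $78$.
The restriction of $g$ to $V^{\Gamma'}$ splits symbols of length one, which forces it to be a product $y_1y_2y_3$ of linear forms.
For reasons of symmetry, the hypersurface $g=0$ is singular at the points $P \in V^{\Gamma'}$ where two of the $y_i$ vanish.
We show that the Hessian of $g$ at $P$ has rank at most $26$ on $W$, and that in the case of equality $g$ is, near $P$, just a sum of $28$ squares.

On the other hand, the Hessian at a general point of $V^{\Gamma'}$ is nondegenerate.
Since $78 = 3 \cdot 26$, equality must hold, and one finds
\[ g = y_1y_2y_3 + y_3\, q_{12}(z_{12}) + y_2\, q_{13}(z_{13}) + y_1\, q_{23}(z_{23}) + \theta(z_{12}, z_{13}, z_{23}). \]
Here each $q_{ij}$ is a nondegenerate quadratic form in $26$ variables and $\theta$ is trilinear.
This has the shape of the determinant of a hermitian $3 \times 3$ matrix with entries in an algebra of dimension $26$.
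The local description at $P$ now implies that $\theta$ is a composition law for sums of $26$ squares, contradicting the theorem of Hurwitz \cite{Hurwitz}.

In general, the number $26$ gets replaced by $2b$, where
\[ b = 1 + p + \dots + p^{n-2}. \]
For $n=2$ we have $2b=2$, and for $p=n=3$ we have $2b=8$.
In all other cases with $n \ge 2$ we have $2b>8$.

\subsection{Milnor operations and singularities}
It remains to explain where the bound on the Hessian comes from.
Let $U$ be the set of nonsingular zeros of $g$.
The splitting property says that a certain class in $H^n(B\Gamma; \F_p)$ vanishes at the generic point of the quotient of $U$ by $\Gamma$.
Such a class is annihilated by the composite of Milnor operations $Q_{n-2} \cdots Q_0$.
This consequence of Voevodsky's work was used by Tezuka and Yagita to study the stable cohomology of groups \cite{TY}.
In our situation it produces a relation of degree $2b+1$ in the equivariant cohomology of $U$.

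\textbf{The main new step} is to convert this global relation into a local statement.
The fixed locus $U^{\Gamma'}$ has $p$ components, which are permuted cyclically by $\Gamma/\Gamma'$, and two of them come together at each point $P$ as above.
If $U$ were highly connected near $P$, then we could join these two components, $\Gamma'$-equivariantly through a range of dimensions.
Translating by $\Gamma/\Gamma'$ would close this up into a loop on which the relation fails.

The last step, in which a composition law is read off from $g$, is modelled on the Peirce decomposition of a Jordan algebra \cite{JNW}.
We do not assume that $g$ comes from an algebra.

\subsection{Overview, in reverse order}
The results stated above are proved in \S\ref{sec:main}.
Both parts of Theorem \ref{thm:intro} follow from one statement about invariant forms on the regular representation, the second part by way of the density Hales--Jewett theorem.
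That statement is the subject of \S\ref{sec:hurwitz}.
It depends on the local analysis of singular points, which we carry out in \S\ref{sec:singularities}.
The passage from forms over $K$ to invariant forms over $\CC$ takes place in \S\ref{sec:graded}, and \S\ref{sec:prelim} contains background material.

\subsection{Notation and conventions}
From now on $p$ is an odd prime, and all fields that we consider as base fields have characteristic zero.
Since $p$ is odd, symbols in $k_n$ are alternating.
Cohomology has coefficients in $\F_p$.
A zero $x$ of a form $f$ is \emph{nonsingular} if $df(x) \ne 0$.
We represent elements $\chi \in \F_p^n$ by tuples in $\{0, \dots, p-1\}^n$, and write $a^\chi = a_1^{\chi_1} \cdots a_n^{\chi_n}$.

\subsubsection*{Table of notation}
\begin{center}
\begin{tabular}{lll}
$\Gamma$ & the group $\mu_p^n$, with character group $\F_p^n$ & \S\ref{subsec:twists} \\
$V_S$, $e_\chi$ & the representation with weights $S \subset \F_p^n$, and its basis & \S\ref{subsec:twists} \\
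${}^t g$ & twist of a graded form & \S\ref{subsec:twists} \\
$b$, $Q$ & $1+p+\dots+p^{n-2}$ and $Q_{n-2} \cdots Q_0$ & \S\ref{subsec:motivic} \\
$\Gamma'$, $V_0$, $W$ & a subgroup of index $p$, its fixed space and the complement & \S\ref{sec:singularities} \\
$H_i^\circ$, $H_{ij}^\circ$ & strata of $V_0$ of codimension one and two & \S\ref{sec:singularities} \\
$U$ & the set of nonsingular zeros & \S\ref{sec:singularities}
\end{tabular}
\end{center}

\section{Preliminaries} \label{sec:prelim}
The four subsections below are independent of each other, and the material in them is standard.

\subsection{Splitting forms}
The properties of being nondegenerate and of splitting $\alpha$ are both preserved by field extensions.
For the former, note that $f$ is nondegenerate if and only if its partial derivatives are linearly independent.

\begin{lem} \label{lem:generic-point}
Let $f$ be an irreducible form of degree $p$ over $K$, with projective hypersurface $X$.
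Then $f$ splits $\alpha \in k_n(K)$ if and only if $\alpha_{K(X)} = 0$.
\end{lem}
\begin{proof}
The generic point of $X$ is a nonsingular zero, so the condition is necessary.
Conversely, a nonsingular zero over $E$ is a smooth rational point of $X_E$.
The function field of the component through this point contains $K(X)$, and embeds over $E$ into an iterated Laurent series field $E' = E((s_1))\cdots((s_m))$.
Thus $\alpha_{E'}=0$, and $k_n(E) \to k_n(E')$ is injective.
\end{proof}

\begin{lem} \label{lem:no-zeros}
A nondegenerate form $f$ of degree $p$ over $K$ which splits a class $\alpha \ne 0$ has no nontrivial zero over $K$.
\end{lem}
\begin{proof}
Suppose that $f(1,0,\dots,0)=0$.
Then the degree of $f$ in $x_1$ is less than $p$, and it is positive by nondegeneracy.
Since $f$ is squarefree, it is a separable polynomial in $x_1$ over $K(x_2, \dots, x_N)$.
Giving $x_2, \dots, x_N$ general values in $K$, we obtain a nonsingular zero over an extension $E/K$ of degree less than $p$.
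Hence $\alpha_E=0$, and taking the norm shows that $\alpha=0$.
\end{proof}

\subsection{Valuations}
\begin{lem} \label{lem:valuation}
Let $(K,v)$ be a valued field with residue field $\kappa$.
\begin{enumerate}
\item There is a homomorphism $k_n(K) \to \Lambda^n(vK/p)$ sending $\{x_1, \dots, x_n\}$ to $v(x_1) \wedge \dots \wedge v(x_n)$.
In particular, totally ramified symbols are nonzero.
\item There is a homomorphism $k_n(K) \to k_n(\kappa)$ sending each symbol of units to the symbol of their residues.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), observe that $v(x)$ and $v(1-x)$ are equal unless one of them is zero.

For (2), let $\mathcal O$ be the valuation ring.
The map $\mathcal O^\times/p \to K^\times/p$ is injective because $vK$ is torsion free.
Choose a retraction and let $s: K^\times/p \to \kappa^\times/p$ be its composite with reduction.
We must check that $\{s(x), s(1-x)\}=0$.
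If $x$ and $1-x$ are units, this is the Steinberg relation over $\kappa$.
If one of them has positive valuation, then $s$ sends the other to $1$.
If $v(x)<0$, then $s(1-x)=s(-x)=s(x)$.
\end{proof}

\subsection{Motivic cohomology} \label{subsec:motivic}
Let $Y$ be a smooth quasi-projective complex variety, and write $H^{i,j}(Y)$ for its motivic cohomology mod $p$.
Fix a primitive $p$-th root of unity, corresponding to $\tau \in H^{0,1}(\CC)$.
We use the following facts.
\begin{enumerate}
\item We have $H^{1,1}(Y) = H^1_{\text{\'et}}(Y, \mu_p)$, and $H^{n,n}(E) = k_n(E)$ for a field $E$.
Moreover $H^{i,j}(Y)=0$ for $i>2j$.
See \cite[Lectures 4, 5 and 19]{MVW}.
\item The group $H^{i,j}(Y)$ is the $i$-th Zariski hypercohomology of the truncation in degrees $\le j$ of $R\pi_*\mu_p^{\otimes j}$, where $\pi$ is the map from the \'etale site to the Zariski site \cite{V-odd, HW}.
\item There are operations $\beta$ and $P^i$ of bidegrees $(1,0)$ and $(2i(p-1), i(p-1))$ \cite{V-ops}.
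Complex realization $H^{*,*}(Y) \to H^*(Y(\CC))$ is a ring map which sends $\tau$ to $1$ and carries these to the topological operations \cite[\S3.4]{V-EM}.
\end{enumerate}

Define the Milnor operations, both motivically and topologically, by $Q_0 = \beta$ and $Q_{i+1} = P^{p^i}Q_i - Q_iP^{p^i}$.
Then $Q_i$ has bidegree $(2p^i-1, p^i-1)$.
For $n \ge 2$ put
\[ Q = Q_{n-2} \cdots Q_1Q_0 \quad\text{and}\quad b = 1+p+\dots+p^{n-2}, \]
so that $Q$ has bidegree $(2b-n+1, b-n+1)$.
The next lemma is the criterion used in \cite{TY}.

\begin{lem} \label{lem:Q-vanishing}
If $x \in H^{n,n}(Y)$ vanishes at all generic points of $Y$, then its realization in $H^n(Y(\CC))$ is annihilated by $Q$.
\end{lem}
\begin{proof}
By (2) there is an exact sequence
\[ H^{n,n-1}(Y) \xrightarrow{\tau} H^{n,n}(Y) \to H^0(Y, R^n\pi_*\mu_p^{\otimes n}). \]
The last group injects into the product of the generic stalks \cite{BO}.
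Hence $x = \tau\delta$ for some $\delta \in H^{n,n-1}(Y)$.
By (1) we have $Q\delta \in H^{2b+1,b}(Y) = 0$.
Since $x$ and $\delta$ have the same realization, we conclude by (3).
\end{proof}

\subsection{Affine subspaces of dense sets}
Let $d_j(n)$ be the largest density of a subset of $\F_p^n$ which contains no affine subspace of dimension $j$.
The following is well known; see \cite{FP} for sharper estimates when $p=3$.

\begin{lem} \label{lem:density}
For each $j \ge 1$ we have $d_j(n) \to 0$ as $n \to \infty$.
If $p=3$, the convergence is exponentially fast.
\end{lem}
\begin{proof}
For $j=1$ the first claim follows from the density Hales--Jewett theorem \cite{FK}, since combinatorial lines are affine lines.
The second is the cap set theorem \cite{EG}.
For the induction step we show that
\[ d_{j+1}(n_1+n_2) \le d_1(n_1) + p^{2n_1} d_j(n_2). \]
Suppose that $S \subset \F_p^{n_1} \times \F_p^{n_2}$ contains no affine subspace of dimension $j+1$.
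For each of the at most $p^{2n_1}$ affine lines $L \subset \F_p^{n_1}$, the set of $z$ with $L \times \{z\} \subset S$ has density at most $d_j(n_2)$.
Over every remaining $z$, the fiber of $S$ has density at most $d_1(n_1)$.
This proves the inequality.
The first claim follows by fixing a large $n_1$ and letting $n_2$ grow.
For the second, take $n_1$ to be a sufficiently small fixed proportion of $n$.
\end{proof}

\section{Graded forms} \label{sec:graded}
In each of the classical examples, the underlying vector space is graded by $\F_p^n$ with one-dimensional pieces, and the coefficients of the form are constants times monomials in the $a_i$.
Such a form is a twist of a single $\mu_p^n$-invariant form with constant coefficients.
In this section we show that any splitting form of a totally ramified symbol degenerates to one of this kind, except that some of the graded pieces may be missing.

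\subsubsection*{Organization}
We introduce graded forms in \S\ref{subsec:twists}.
In \S\ref{subsec:restriction} we show that their splitting property is inherited by affine subspaces of $\F_p^n$, and we describe the restrictions to lines.
The degeneration is constructed in \S\ref{subsec:degeneration}.

\subsection{Twists} \label{subsec:twists}
Let $\kappa$ be an algebraically closed field and $\Gamma = \mu_p^n$.
For $S \subset \F_p^n$, let $V_S$ be the representation of $\Gamma$ with a basis of eigenvectors $e_\chi$ of weight $\chi \in S$.
Write $x_\chi$ for the corresponding coordinates.

\begin{dfn}
Let $|S| \ge 2$.
A \emph{graded form of type $S \subset \F_p^n$} is a $\Gamma$-invariant form $g$ of degree $p$ on $V_S$ such that $g(e_\chi) \ne 0$ for all $\chi \in S$.
\end{dfn}

For a monomial $x^m = \prod x_\chi^{m_\chi}$ put $|m| = \sum m_\chi \chi \in \Z^n$.
Invariance of $g = \sum c_m x^m$ means that $|m| \in p\Z^n$ whenever $c_m \ne 0$.
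Given a field $E/\kappa$ and $t \in (E^\times)^n$, we may therefore form the \emph{twist}
\[ {}^t g = \sum c_m\, t^{|m|/p}\, x^m. \]
It is obtained from $g$ by the substitution $x_\chi \mapsto t^{\chi/p} x_\chi$.

\begin{dfn}
We call $g$ \emph{splitting} if $\{t_1, \dots, t_n\} = 0 \in k_n(E)$ for all $E$ and $t$ such that ${}^t g$ has a nonsingular zero over $E$.
\end{dfn}

\begin{lem} \label{lem:graded-basics}
Let $g$ be a graded form of type $S$ over $\kappa$.
\begin{enumerate}
\item Either $g$ is irreducible, or its zero locus consists of $p$ distinct hyperplanes which are permuted transitively by $\Gamma$.
\item Let $t_1, \dots, t_n$ be indeterminates.
Then ${}^t g$ is irreducible over $\kappa(t)$, and $g$ is splitting if and only if $\{t_1, \dots, t_n\}$ vanishes over the function field of the hypersurface ${}^t g = 0$.
\item If $g$ is splitting, then there is a splitting graded form of type $S$ over $\CC$.
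\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose that $\Gamma$ preserves, up to scalars, an irreducible factor of $g$ of degree $e$.
This factor does not vanish on any $e_\chi$, so it contains all the monomials $x_\chi^e$.
Hence $e\chi \in \F_p^n$ is independent of $\chi \in S$, and since $|S| \ge 2$ we get $e=p$.
If there is no such factor, then each orbit of $\Gamma$ on the irreducible factors has at least $p$ elements, and we are in the second case.

(2) The Galois group of $\kappa(t^{1/p})/\kappa(t)$ is $\Gamma$, so irreducibility follows from (1).
The stated condition is clearly necessary.
Suppose that it holds, and that ${}^{t'}g$ has a nonsingular zero over $E$ for some $t' \in (E^\times)^n$.
Adjoin indeterminates $\lambda_i$ to $E$ and put $t_i = t_i'\lambda_i^p$.
These elements are algebraically independent over $\kappa$, and ${}^t g$ is isomorphic to ${}^{t'} g$ over $E(\lambda)$.
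By Lemma \ref{lem:generic-point} the symbol $\{t_1', \dots, t_n'\} = \{t_1, \dots, t_n\}$ vanishes over $E(\lambda)$, and hence over $E$.

(3) The coefficients of $g$, and the relations which witness the vanishing in (2), involve only finitely many elements of $\kappa$.
Thus $g$ is defined and splitting over a countable algebraically closed subfield of $\kappa$.
Embed this subfield into $\CC$.
\end{proof}

\subsection{Restriction to affine subspaces} \label{subsec:restriction}
\begin{lem} \label{lem:restriction}
Let $g$ be a splitting graded form of type $S \subset \F_p^n$.
Let $B \subset S$ be an affine subspace of dimension $j \ge 1$.
Under any affine identification $B \simeq \F_p^j$, the restriction of $g$ to $V_B$ is a splitting graded form of type $\F_p^j$.
\end{lem}
\begin{proof}
First we relabel the weights by an affine automorphism of $\F_p^n$.
Since $g$ has degree $p$, it remains invariant.
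A translation changes ${}^t g$ only by a scalar and a rescaling of the variables.
A linear automorphism amounts, up to rescaling the variables, to a monomial substitution in the $t_i$, which multiplies $\{t_1, \dots, t_n\}$ by an element of $\F_p^\times$.
In both cases $g$ remains splitting.

We may thus assume that $B = \F_p^j \times 0$.
Suppose that the twist of $g|_{V_B}$ by $(t_1, \dots, t_j)$ has a nonsingular zero over $E$.
Adjoin indeterminates $t_{j+1}, \dots, t_n$.
The same vector is a nonsingular zero of ${}^t g$, so $\{t_1, \dots, t_n\}$ vanishes over $E(t_{j+1}, \dots, t_n)$.
Taking residues at $t_n=0, \dots, t_{j+1}=0$ shows that $\{t_1, \dots, t_j\} = 0 \in k_j(E)$.
\end{proof}

\begin{lem} \label{lem:line}
Let $g$ be a splitting graded form of type $\F_p$ (so $n=1$), and let $\sigma$ generate $\mu_p$.
There are linear coordinates $y_1, \dots, y_p$, indexed modulo $p$, such that $g = y_1 \cdots y_p$ and $\sigma$ maps the hyperplane $y_i=0$ to the hyperplane $y_{i+1}=0$.
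\end{lem}
\begin{proof}
If $g$ were irreducible, then the hypersurface ${}^t g=0$ would be geometrically integral over $\kappa(t)$, and $t$ would not be a $p$-th power in its function field.
Hence we are in the second case of Lemma \ref{lem:graded-basics}(1).
The intersection of the $p$ hyperplanes is a subrepresentation, so it is spanned by some of the $e_\chi$.
Since $g(e_\chi) \ne 0$, it is zero.
Thus the $p$ linear factors are independent.
\end{proof}

\begin{cor} \label{cor:hessian}
If $g$ is a splitting graded form of type $\F_p^n$, then its Hessian at $e_0$ is nondegenerate.
\end{cor}
\begin{proof}
This Hessian is a $\Gamma$-invariant bilinear form, so it can pair $e_\chi$ nontrivially only with $e_{-\chi}$.
To see that it does so, we may restrict to a line through $0$ and $\chi$.
By Lemmas \ref{lem:restriction} and \ref{lem:line} we are then looking at the Hessian of $y_1 \cdots y_p$ at a point where no $y_i$ vanishes, which is nondegenerate.
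\end{proof}

\subsection{Degeneration} \label{subsec:degeneration}
The following is a higher degree version of Springer's residue forms \cite{Springer}.

\begin{prop} \label{prop:degeneration}
Suppose that a totally ramified symbol $\alpha = \{a_1, \dots, a_n\}$ is split by a nondegenerate form $f$ of degree $p$ in $N$ variables.
Then there is a splitting graded form over $\CC$ of some type $S \subset \F_p^n$ with $|S|=N$.
\end{prop}
\begin{proof}
Note that $N \ge 2$, since $f$ is squarefree.

\emph{Step 1: enlarging the field.}
Extend $v$ to an algebraic closure of $K$.
By Zorn's lemma we may replace $K$ by a maximal algebraic extension in whose value group the $v(a_i)$ remain independent mod $p$.
Henselization, unramified extensions and extensions of degree prime to $p$ of a henselian field do not change $vK/p$.
Hence $K$ is henselian, its residue field $\kappa$ is algebraically closed, and $K$ has no proper extension of degree prime to $p$.
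In particular $vK$ is $2$-divisible, and so dense in $\RR$.
The $v(a_i)$ form a basis of $vK/p$, for if $v(c)$ were outside their span, we could adjoin $c^{1/p}$.
By Lemmas \ref{lem:valuation}(1) and \ref{lem:no-zeros}, $f$ has no nontrivial zero over $K$.

\emph{Step 2: an inequality.}
For $x \in K^N$ put $\omega(x) = v(f(x))/p$.
Let $x, y$ be linearly independent.
The monic polynomial $f(x+sy)/f(y) \in K[s]$ has degree $p$ and no root in $K$, so by Step 1 it is irreducible.
Its roots $s_1, \dots, s_p$ are thus conjugate, and all have valuation $\omega(x)-\omega(y)$.
From $f(x+y) = f(y)\prod(1-s_i)$ we get
\[ \omega(x+y) \ge \min(\omega(x), \omega(y)). \]
This inequality also holds, trivially, for dependent vectors.

Let $\Theta$ be the symmetric multilinear form with $\Theta(x, \dots, x) = f(x)$.
We claim that
\begin{equation} \label{eq:polar}
v(\Theta(x_1, \dots, x_p)) \ge \omega(x_1) + \dots + \omega(x_p)
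\end{equation}
for all nonzero vectors $x_1, \dots, x_p$.
The difference of the two sides is unchanged when the $x_i$ are rescaled.
Given $\epsilon>0$, we may thus assume by density that $0 \le \omega(x_i) \le \epsilon$.
Now $p!\,\Theta(x_1, \dots, x_p)$ is a signed sum of values of $f$ on sums of some of the $x_i$, so it has nonnegative valuation.
Since $p!$ is a unit, the difference is at least $-p\epsilon$.
This proves the claim.

\emph{Step 3: a basis.}
Suppose that $x, y \ne 0$ and $\Theta(x,y,\dots,y)=0$.
We claim that $v(f(x))$ and $v(f(y))$ have different classes in $vK/p$.
If not, we may rescale so that $\omega(x)=\omega(y)$.
The vectors $x, y$ are independent because $\Theta(y, \dots, y) \ne 0$.
The roots $s_i$ from Step 2 are now conjugate units, and since $\kappa$ is algebraically closed they all have the same residue.
Hence $\sum s_i \ne 0$.
But $\sum s_i = -p\,\Theta(x,y,\dots,y)/f(y)$, a contradiction.

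Choose nonzero vectors $e_1, \dots, e_N \in K^N$ successively, in such a way that $\Theta(e_j, e_i, \dots, e_i) = 0$ for $i<j$.
The matrix with entries $\Theta(e_j, e_i, \dots, e_i)$ is triangular with nonzero diagonal, so these vectors form a basis.
By the claim, the classes of the $v(f(e_i))$ form a set $S$ of $N$ distinct elements of $vK/p = \F_p^n$.
Index the basis by $S$, and rescale it so that $v(f(e_\chi)) = v(a^\chi)$.

\emph{Step 4: the graded form.}
Write $f(\sum x_\chi e_\chi) = \sum c_m x^m$.
By \eqref{eq:polar} we have $v(c_m) \ge v(a^{|m|})/p$.
Equality holds for the monomials $x_\chi^p$, and it can only hold when $|m| \in p\Z^n$.
Thus
\[ g = \sum_{|m| \in p\Z^n} \overline{c_m a^{-|m|/p}}\; x^m \]
is a graded form of type $S$ over $\kappa$.
By Lemma \ref{lem:graded-basics}(3), it remains to show that $g$ is splitting.

Suppose that ${}^t g$ has a nonsingular zero over $E$.
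Choose a henselian valued extension $K_1/K$ with value group $vK$ and residue field $E$.
(Take the Gauss valuation on a purely transcendental extension, henselize, and pass to an unramified algebraic extension.)
Lift each $t_i$ to a unit $\tilde t_i \in K_1$, and let $K_2$ be obtained from $K_1$ by adjoining elements $\lambda_i$ with $\lambda_i^p = a_i/\tilde t_i$.
This extension has ramification index $p^n$, so the residue field of $K_2$ is again $E$.
The form
\[ f\Bigl(\sum x_\chi \lambda^{-\chi} e_\chi\Bigr) = \sum c_m \lambda^{-|m|} x^m \]
has integral coefficients and reduces to ${}^t g$.
By Hensel's lemma $f$ has a nonsingular zero over $K_2$, and therefore
\[ \{\tilde t_1, \dots, \tilde t_n\} = \{a_1, \dots, a_n\} = 0 \in k_n(K_2). \]
Lemma \ref{lem:valuation}(2) now shows that $\{t_1, \dots, t_n\}=0$.
\end{proof}

\section{Singularities of splitting forms} \label{sec:singularities}
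So far we have only drawn conclusions from symbols of length one.
We now use the full symbol.
A hypersurface whose Hessian has large rank at a singular point has a highly connected smooth locus near that point.
We will see that this is incompatible with Lemma \ref{lem:Q-vanishing}.

\subsubsection*{Organization}
In \S\ref{subsec:global} we prove that certain equivariant homotopies in the smooth locus cannot exist.
In \S\ref{subsec:local} we try to construct them near a singular point, and record what must go wrong.

\subsubsection*{Standing assumptions}
Let $n \ge 2$, and let $g$ be a splitting graded form over $\CC$ of type $\F_p^n$, on the space $V = V_{\F_p^n}$.
Let $U \subset V$ be its set of nonsingular zeros.
Write $\Gamma = \Gamma' \times \langle\sigma\rangle$, where $\Gamma'$ is the product of the first $n-1$ factors.
Decompose $V = V_0 \oplus W$, where $V_0 = V^{\Gamma'}$ and $W$ is the sum of the other weight spaces of $\Gamma'$.

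The weights of $V_0$ form the last coordinate axis of $\F_p^n$.
By Lemmas \ref{lem:restriction} and \ref{lem:line}, there are coordinates $y_1, \dots, y_p$ on $V_0$ such that
\begin{equation} \label{eq:expansion}
g(y,z) = y_1 \cdots y_p + g_2(y,z) + g_3(y,z) + \dots + g_p(y,z), \qquad y \in V_0,\ z \in W.
\end{equation}
Here $g_m$ has degree $m$ in $z$ and degree $p-m$ in $y$.
There is no term $g_1$, because $W$ has no invariant linear forms under $\Gamma'$.

Let $H_i^\circ \subset V_0$ be the set where $y_i$, and no other coordinate, vanishes.
It is a connected subset of $U$, fixed pointwise by $\Gamma'$, and $\sigma H_i^\circ = H_{i+1}^\circ$.
For $i \ne j$, let $H_{ij}^\circ \subset V_0$ be the set where exactly $y_i$ and $y_j$ vanish.
It consists of singular zeros of $g$.

\subsection{A global obstruction} \label{subsec:global}
We have
\[ H^*(B\Gamma) = \Lambda(u_1, \dots, u_n) \otimes \F_p[\xi_1, \dots, \xi_n], \qquad \xi_j = \beta u_j. \]
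The topological operations $Q_i$ are graded derivations with $Q_i u_j = \xi_j^{p^i}$ and $Q_i\xi_j = 0$.
Hence
\begin{equation} \label{eq:moore}
Q(u_1 \cdots u_{n-1}) = \pm\det\bigl(\xi_j^{p^{i-1}}\bigr)_{1 \le i,j \le n-1} \ne 0 \in H^{2b}(B\Gamma').
\end{equation}
Write $U_{h\Gamma}$ for the Borel construction, which maps to $B\Gamma$.

\begin{lem} \label{lem:relation}
The class $Q(u_1 \cdots u_n)$ vanishes in $H^{2b+1}(U_{h\Gamma})$.
\end{lem}
\begin{proof}
Let $\Gamma$ act on $\Omega = (\CC^M \setminus 0)^n$ by scaling the factors, and put $Y = (U \times \Omega)/\Gamma$.
This is a smooth quasi-projective variety, and for $M$ large the map $H^{2b+1}(U_{h\Gamma}) \to H^{2b+1}(Y(\CC))$ is injective.
The $\Gamma$-torsor $U \times \Omega \to Y$ defines classes $\tilde u_i \in H^{1,1}(Y)$ whose realizations are the pullbacks of the $u_i$.

Let $E$ be the function field of a component of $Y$.
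Over $E$ the torsor is obtained by extracting $p$-th roots of some $t_1, \dots, t_n \in E^\times$, and $\tilde u_1 \cdots \tilde u_n$ restricts to $\{t_1, \dots, t_n\}$.
The projection from the torsor to $U$ is equivariant, so its coordinates have the form $t^{\chi/p}x_\chi$ with $x_\chi \in E$.
The vector $(x_\chi)$ is then a nonsingular zero of ${}^t g$.
Since $g$ is splitting, $\{t_1, \dots, t_n\}=0$.
Now apply Lemma \ref{lem:Q-vanishing}.
\end{proof}

Let $Z$ be the $2b$-skeleton of a contractible free $\Gamma'$-CW complex.

\begin{lem} \label{lem:no-homotopy}
Let $i \ne j$.
There is no $\Gamma'$-equivariant map $\phi: Z \times [0,1] \to U$ which sends $Z \times \{0\}$ to a point of $H_i^\circ$ and $Z \times \{1\}$ to a point of $H_j^\circ$.
\end{lem}
\begin{proof}
Suppose that $\phi$ exists, and let $x \in H_i^\circ$ be its initial value.
Put $\rho = \sigma^{j-i}$, so that $\rho x \in H_j^\circ$.
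After concatenating with a path in $H_j^\circ$, we may assume that the final value of $\phi$ is $\rho x$.
Extend $\phi$ to $Z \times \RR$ by the rule $\phi(z,\lambda+1) = \rho\,\phi(z,\lambda)$.
The result is equivariant with respect to the homomorphism
\[ \Gamma' \times \Z \to \Gamma, \qquad (\gamma, m) \mapsto \gamma\rho^m. \]
Since $\Gamma' \times \Z$ acts freely on $Z \times \RR$, passing to Borel constructions gives a map $(Z/\Gamma') \times S^1 \to U_{h\Gamma}$.

Under this map $u_1, \dots, u_{n-1}$ pull back to the classes of the same name on $Z/\Gamma' \subset B\Gamma'$.
Since $\rho \ne 1$, the class $u_n$ pulls back to a generator $\iota$ of $H^1(S^1)$.
All $Q_m$ annihilate $\iota$, so $Q(u_1 \cdots u_n)$ pulls back to $Q(u_1 \cdots u_{n-1}) \times \iota$.
This is nonzero by \eqref{eq:moore}, because $H^{2b}(B\Gamma')$ injects into the cohomology of the $2b$-skeleton.
We have contradicted Lemma \ref{lem:relation}.
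\end{proof}

\subsection{Local consequences} \label{subsec:local}
Fix $P \in H_{ij}^\circ$.
By \eqref{eq:expansion}, the quadratic part of $g$ at $P$ is $c\,y_iy_j + g_2(P,z)$, for some $c \ne 0$.
Let $W' \subset W$ be the radical of $g_2(P,-)$, and choose a $\Gamma'$-stable complement $W''$.
Near $P$, we regard $g$ as a function of the \emph{variables} $y_i, y_j$ and $z'' \in W''$, depending on the \emph{parameters} $(y_m)_{m \ne i,j}$ and $z' \in W'$.
We write $w$ for the vector of parameters, translated so that $w=0$ at $P$.

For $w=0$ this function has a nondegenerate critical point at $P$.
For small $w$ it therefore has a unique critical point nearby.
Let $h(w)$ be the corresponding critical value.

\begin{prop} \label{prop:local}
The quadratic form $g_2(P,-)$ has rank at most $2b$.
If it has rank exactly $2b$, then $h$ vanishes identically.
\end{prop}
\begin{proof}
Put $r = 2 + \dim W''$ and suppose that $r \ge 2b+2$.
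By the Morse lemma with parameters \cite{AGV}, there are holomorphic coordinates $(s,w)$ centered at $P$, with $s \in \CC^r$, in which
\[ g = s_1^2 + \dots + s_r^2 + h(w). \]
In particular, every zero of $g$ near $P$ with $s \ne 0$ lies in $U$.

The affine subspace $w=0$ of $V$ is stable under $\Gamma'$.
Let $D$ be a small ball around $P$ in this subspace, for an invariant hermitian metric, and let $U_0 \subset U$ be the set of zeros of $g$ in $D \setminus \{P\}$.
Then $U_0$ is $\Gamma'$-stable, and it meets both $H_i^\circ$ and $H_j^\circ$.
By the local conic structure of hypersurfaces \cite[\S2]{Milnor}, $U_0$ can be deformed within itself into an arbitrarily small neighborhood of $P$, and it is homotopy equivalent to the link
\[ L_\epsilon = \Bigl\{ s \in \CC^r \;\Big|\; \sum s_m^2 = 0,\ |s| = \epsilon \Bigr\}. \]
The link is the Stiefel manifold of orthonormal $2$-frames in $\RR^r$.
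Hence $U_0$ is $(r-3)$-connected.

Map the two ends of $Z \times [0,1]$ to points of $U_0 \cap H_i^\circ$ and $U_0 \cap H_j^\circ$, respectively.
The cylinder is obtained from its ends by attaching free $\Gamma'$-cells of dimension at most $2b+1$.
An equivariant map extends over such a cell as soon as it is null-homotopic on the attaching sphere.
Since $U_0$ is $(2b-1)$-connected, we can extend over all cells of dimension at most $2b$, with values in $U_0$.
By Lemma \ref{lem:no-homotopy} we cannot extend over all remaining cells, even with values in $U$.
We conclude:
\begin{equation} \label{eq:essential}
\text{there is a map $S^{2b} \to U_0$ which is not null-homotopic in $U$.}
\end{equation}
Thus $U_0$ is not $2b$-connected, and so $r = 2b+2$.
This proves the first assertion.

Now suppose that $r=2b+2$ and that $h$ is not identically zero.
Deform the map \eqref{eq:essential} into $L_\epsilon \times \{0\}$, where $\epsilon$ is so small that our coordinates are defined for $|s| < 2\epsilon$ and small $w$.
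For $s \in L_\epsilon$ and $c \in \CC$ put
\[ s^{(c)} = s + \frac{c}{2\epsilon^2}\,\bar s. \]
Then $\sum (s^{(c)}_m)^2 = c$ and $|s^{(c)}|^2 = \epsilon^2 + |c|^2/4\epsilon^2$.
Choose a small $w$ with $h(w) \ne 0$ and $|h(\lambda w)| < \epsilon^2$ for all $\lambda \in [0,1]$.
The maps
\[ s \mapsto \bigl(s^{(-h(\lambda w))}, \lambda w\bigr), \qquad 0 \le \lambda \le 1, \]
deform $L_\epsilon \times \{0\}$ within $U$ into the Milnor fiber
\[ \Bigl\{ s \;\Big|\; \sum s_m^2 = -h(w),\ |s| < 2\epsilon \Bigr\} \times \{w\} \subset U. \]
This fiber is homotopy equivalent to $S^{r-1} = S^{2b+1}$, so every map from $S^{2b}$ into it is null-homotopic.
This contradicts \eqref{eq:essential}.
\end{proof}

\begin{exm}
The bound is attained in the classical cases.
For the determinant, $P$ is a matrix of corank two, and transversally to the singular locus one sees a nondegenerate quadratic form of rank $4 = 2b+2$.
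For the norm of the Albert algebra, $P$ is an element of rank one, and the transversal form has rank $10 = 2b+2$.
\end{exm}

\section{Compositions of quadratic forms} \label{sec:hurwitz}
Proposition \ref{prop:local} says that $g_2(y,-)$ has small rank on each of the $\binom p2$ strata $H_{ij}^\circ$, whereas Corollary \ref{cor:hessian} says that it is nondegenerate for general $y$.
Since
\[ \dim W = p^n - p = \binom p2 \cdot 2b, \]
these two statements are only just compatible.
In this section we use this to determine the first terms of \eqref{eq:expansion}.
They turn out to look like those of the determinant of a hermitian $p \times p$ matrix whose off-diagonal entries lie in a space of dimension $2b$.

\subsubsection*{Organization}
We treat the quadratic term in \S\ref{subsec:quadratic}.
In \S\ref{subsec:higher} we treat the cubic and quartic terms, and deduce the restriction on $p$ and $n$.

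\subsubsection*{Standing assumptions}
We keep the assumptions and notation of \S\ref{sec:singularities}.
We write $\hat y_{ij}$ for the product of all the $y_m$ other than $y_i$ and $y_j$, and define $\hat y_{ijk}$ similarly.

\subsection{The quadratic term} \label{subsec:quadratic}
\begin{prop} \label{prop:peirce}
There is a $\Gamma'$-stable decomposition $W = \bigoplus_{i<j} W_{ij}$ into subspaces of dimension $2b$, and there are nondegenerate quadratic forms $q_{ij}$ on $W_{ij}$, such that
\[ g_2(y,z) = \sum_{i<j} \hat y_{ij}\, q_{ij}(z_{ij}). \]
\end{prop}
\begin{proof}
For a nonzero character $\psi \in \F_p^{n-1}$ of $\Gamma'$, let $W_\psi \subset W$ be the corresponding weight space.
It has dimension $p$.
By invariance
\[ g_2(y,z) = \sum_{\pm\psi} B_\psi(y)(z_\psi, z_{-\psi}), \]
where the sum has one term for each pair $\pm\psi$, and $B_\psi(y)$ is a bilinear form on $W_\psi \times W_{-\psi}$ whose coefficients are forms of degree $p-2$ in $y$.
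By Corollary \ref{cor:hessian}, $B_\psi(e_0)$ is a perfect pairing.

Let $G_\psi$ be the graph with vertex set $\Z/p$ in which $\{i,j\}$ is an edge if $B_\psi$ is not identically zero on $H_{ij}^\circ$.
Equivalently, some monomial in $y$ occurring in $B_\psi$ involves neither $y_i$ nor $y_j$.
A monomial of degree $p-2$ omits at least two variables, so $G_\psi$ has an edge.
Since $\sigma$ preserves $g$ and each $W_\psi$, the graph is invariant under translation.
In particular it has at least $p$ edges.

Fix a line $L \subset \F_p^{n-1}$ through the origin.
The weights of $V_0 \oplus \bigoplus_{\psi \in L \setminus 0} W_\psi$ form the plane $L \times \F_p \subset \F_p^n$.
By Lemma \ref{lem:restriction} we may apply Proposition \ref{prop:local} to the restriction of $g$ to this subspace, with $n=2$ and hence $b=1$.
We find that
\begin{equation} \label{eq:rank-one}
\sum_{\pm\psi \in L \setminus 0} \operatorname{rank} B_\psi(y) \le 1 \quad\text{for all } y \in H_{ij}^\circ.
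\end{equation}
As $H_{ij}^\circ$ is irreducible, it follows that the $(p-1)/2$ graphs $G_\psi$ with $\pm\psi \in L \setminus 0$ have pairwise disjoint sets of edges.
There are only $p(p-1)/2$ possible edges, so each $G_\psi$ consists of a single orbit of edges, and is a cycle of length $p$.

Consequently every monomial occurring in $B_\psi$ omits exactly two variables.
For $p=3$ this is automatic, and for $p>3$ it holds because $G_\psi$ contains no triangle.
Thus
\[ B_\psi(y) = \sum_{\{i,j\} \in G_\psi} \hat y_{ij}\, B_{\psi,ij}. \]
On $H_{ij}^\circ$ only one term survives, so \eqref{eq:rank-one} shows that $B_{\psi,ij} = \ell_{\psi,ij} \otimes \ell_{-\psi,ij}$ for linear forms $\ell_{\pm\psi,ij}$ on $W_{\pm\psi}$.
The perfect pairing $B_\psi(e_0)$ is a linear combination of these $p$ forms of rank one.
Hence the $\ell_{\psi,ij}$ form a basis of $W_\psi^*$, and likewise for $-\psi$.

Together, all of these linear forms are coordinates on $W$.
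Let $W_{ij}$ be the span of the coordinate axes with index $ij$.
Each of the $b$ lines $L \subset \F_p^{n-1}$ contains exactly one pair $\pm\psi$ with $\{i,j\} \in G_\psi$.
Thus $\dim W_{ij} = 2b$, and $q_{ij} = \sum \ell_{\psi,ij}\,\ell_{-\psi,ij}$, summed over these $b$ pairs, is as required.
\end{proof}

\subsection{The cubic and quartic terms} \label{subsec:higher}
By Proposition \ref{prop:peirce}, the second part of Proposition \ref{prop:local} applies at every point of $H_{ij}^\circ$.
We may take $W'' = W_{ij}$, and $W'$ is the sum of the other $W_{kl}$.

Let us make the conclusion $h=0$ explicit.
Fix the parameters $y_m \ne 0$ (for $m \ne i,j$) and $z' \in W'$, and write $\zeta = (y_i, y_j, z_{ij})$ for the variables.
Replace $z'$ by $\epsilon z'$ and $\zeta$ by $\epsilon^2\zeta$.
By \eqref{eq:expansion} and Proposition \ref{prop:peirce}, the form $g$ becomes
\[ \epsilon^3 C + \epsilon^4 G(\zeta) + O(\epsilon^5). \]
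Here $C$ is the value of $g_3$ at $\zeta=0$, and $G$ is a polynomial of degree two with nondegenerate quadratic part $\hat y_{ij}(y_iy_j + q_{ij}(z_{ij}))$.
By the implicit function theorem, the critical value is $\epsilon^3 C + \epsilon^4 \operatorname{crit}(G) + O(\epsilon^5)$, where $\operatorname{crit}(G)$ denotes the critical value of $G$.
Therefore
\begin{equation} \label{eq:two-conditions}
C = 0 \quad\text{and}\quad \operatorname{crit}(G) = 0.
\end{equation}

\begin{lem} \label{lem:cubic}
There are trilinear forms $\theta_{ijk}$ such that
\[ g_3(y,z) = \sum_{i<j<k} \hat y_{ijk}\, \theta_{ijk}(z_{ij}, z_{ik}, z_{jk}). \]
\end{lem}
\begin{proof}
By the first equation of \eqref{eq:two-conditions}, $g_3$ vanishes whenever $y_i=y_j=0$ and $z_{ij}=0$.
Consider a monomial occurring in $g_3$, in coordinates adapted to Proposition \ref{prop:peirce}.
Let $I$ be the set of indices $i$ such that it does not involve $y_i$.
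The monomial has degree $p-3$ in $y$, so $|I| \ge 3$.
For every pair $\{i,j\} \subset I$, it must involve a coordinate of $W_{ij}$.
Since it has degree $3$ in $z$, we get $|I|=3$, and the monomial is of the stated kind.
\end{proof}

\begin{prop} \label{prop:composition}
There is a bilinear map $W_{13} \times W_{23} \to W_{12}$, written $(z_{13}, z_{23}) \mapsto z_{13} * z_{23}$, such that
\[ q_{12}(z_{13} * z_{23}) = -q_{13}(z_{13})\, q_{23}(z_{23}). \]
\end{prop}
\begin{proof}
Since $q_{12}$ is nondegenerate, we may define $*$ by the identity
\[ \theta_{123}(z_{12}, z_{13}, z_{23}) = q_{12}(z_{12} + z_{13} * z_{23}) - q_{12}(z_{12}) - q_{12}(z_{13} * z_{23}). \]
Apply \eqref{eq:two-conditions} with $(i,j)=(1,2)$ and $z' = z_{13}+z_{23} \in W_{13} \oplus W_{23}$.
Abbreviate $q_{13} = q_{13}(z_{13})$ and $q_{23} = q_{23}(z_{23})$.
By Proposition \ref{prop:peirce} and Lemma \ref{lem:cubic} we have
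\[ G = \hat y_{12}\bigl(y_1y_2 + q_{12}(z_{12})\bigr) + \frac{\hat y_{12}}{y_3}\bigl(y_2\, q_{13} + y_1\, q_{23} + \theta_{123}(z_{12}, z_{13}, z_{23})\bigr) + R. \]
Here $R$ is the value of $g_4$ at $\zeta=0$ (and $R=0$ if $p=3$).
Completing the square, the critical point of $G$ is
\[ y_1 = -q_{13}/y_3, \qquad y_2 = -q_{23}/y_3, \qquad z_{12} = -(z_{13} * z_{23})/y_3, \]
and the equation $\operatorname{crit}(G)=0$ reads
\[ R = \frac{\hat y_{12}}{y_3^2}\bigl(q_{13}\,q_{23} + q_{12}(z_{13} * z_{23})\bigr). \]
This holds for all nonzero $y_3, \dots, y_p$.
The left hand side is a polynomial in these variables, whereas $\hat y_{12}/y_3^2$ has a pole along $y_3=0$.
The expression in parentheses does not depend on $y$, so it must vanish.
\end{proof}

\begin{thm} \label{thm:graded}
If there is a splitting graded form over $\CC$ of type $\F_p^n$, then $n \le 2$ or $p=n=3$.
\end{thm}
\begin{proof}
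Let $n \ge 3$.
Every nondegenerate complex quadratic form is a sum of squares.
Proposition \ref{prop:composition} thus expresses the product of two sums of $2b$ squares as a sum of $2b$ squares of complex bilinear forms.
By the theorem of Hurwitz \cite{Hurwitz}, this forces $2b \in \{1,2,4,8\}$.
But $b \ge 1+p \ge 4$, and $b=4$ only if $p=n=3$.
\end{proof}

\section{Pfister forms and norm varieties} \label{sec:main}
We now return to forms over $K$.
Proposition \ref{prop:degeneration} associates with each splitting form a subset $S \subset \F_p^n$, having one element for each variable.
By Theorem \ref{thm:graded} this subset is almost never all of $\F_p^n$.
The same is true inside every affine subspace, and so $S$ must in fact be sparse.

\subsubsection*{Organization}
We bound the number of variables in \S\ref{subsec:variables}, and apply this to norm varieties in \S\ref{subsec:norm-varieties}.

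\subsubsection*{Standing assumptions}
We fix a totally ramified symbol $\alpha \in k_n(K)$.

\subsection{The number of variables} \label{subsec:variables}
\begin{thm} \label{thm:full}
Let $f$ be a nondegenerate form of degree $p$ in $N$ variables which splits $\alpha$.
Then $N \le p^n$.
If $N=p^n$, then $n \le 2$ or $p=n=3$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:degeneration} there is a splitting graded form over $\CC$ of some type $S \subset \F_p^n$ with $|S|=N$.
Hence $N \le p^n$.
In the case of equality $S = \F_p^n$, and Theorem \ref{thm:graded} applies.
\end{proof}

\begin{rmk}
Krashen and Matzri call a strictly power-associative algebra of degree $p$ \emph{adapted} to $\alpha$ if, over every extension field, its reduced norm is isotropic exactly when $\alpha$ vanishes \cite[\S\S1--2]{KrMa}.
Such a reduced norm is anisotropic over all extensions of degree prime to $p$, so it is irreducible and nondegenerate, and it splits $\alpha$.
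Hence no adapted algebra of dimension $p^n$ exists outside the classical cases.
\end{rmk}

Put $\epsilon_p(n) = d_3(n)$ for $p>3$, and $\epsilon_3(n) = d_4(n)$.
By Lemma \ref{lem:density} we have $\epsilon_p(n) \to 0$, exponentially fast if $p=3$.

\begin{thm} \label{thm:density}
Let $f$ be a nondegenerate form of degree $p$ in $N$ variables which splits $\alpha$.
Then $N \le \epsilon_p(n)\,p^n$.
\end{thm}
\begin{proof}
Let $S$ be as in Proposition \ref{prop:degeneration}.
If $S$ contains an affine subspace of dimension $j \ge 1$, then Lemma \ref{lem:restriction} supplies a splitting graded form of type $\F_p^j$.
By Theorem \ref{thm:graded}, this is impossible for $j=3$ if $p>3$, and for $j=4$ if $p=3$.
\end{proof}

\subsection{Norm varieties} \label{subsec:norm-varieties}
Suppose that $\mu_p \subset K$ and $n \ge 2$.
A smooth, complete, geometrically irreducible $K$-variety is a \emph{$p$-generic splitting variety} of $\alpha$ if, for every extension $E/K$, it has a closed point of degree prime to $p$ over $E$ exactly when $\alpha_E=0$.
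By the Lang--Nishimura lemma, this property depends only on the stable birational class of the variety.
The least dimension of a $p$-generic splitting variety of a nonzero symbol of length $n$ is $p^{n-1}-1$, and those of this dimension are called \emph{norm varieties} \cite[\S4]{KaMe}.

\begin{cor} \label{cor:norm-variety}
Suppose that $\epsilon_p(n) \le 1/p$, as is the case for all large $n$.
Then no $p$-generic splitting variety of $\alpha$, of any dimension, is stably birational to an integral hypersurface of degree $p$ in a projective space over $K$.
\end{cor}
\begin{proof}
Suppose that $X$ is such a hypersurface.
A cone is stably birational to its base, so we may assume that $X$ is defined by a nondegenerate irreducible form $f$, say in $N$ variables.
A smooth complete model of $X$ is a $p$-generic splitting variety of $\alpha$.
Hence $N-2 \ge p^{n-1}-1$ and $\alpha_{K(X)}=0$.
By Lemma \ref{lem:generic-point} the form $f$ splits $\alpha$, and Theorem \ref{thm:density} gives $N \le p^{n-1}$.
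This is a contradiction.
\end{proof}

\end{document}
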